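\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Factorization of residue currents]{A criterion for the factorization of residue currents of Cauchy-Fantappi\`e-Leray type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wulcan proved that the residue current of a direct sum of holomorphic sections is the product of the residue currents of the summands, provided that the sum is a complete intersection. We replace this hypothesis by one that is necessary and sufficient. The factorization holds for all Hermitian metrics if and only if, for each $j$, the common zeros at which the analytic spreads of the sections add up to at least $j$ form a set of codimension at least $j$.
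\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$, let $E\to X$ be a Hermitian holomorphic vector bundle, and let $f\not\equiv0$ be a holomorphic section of $E^*$. Let $s$ be the section of $E$ that corresponds to $f$ under the metric, let $\delta_f$ be contraction with $f$, and put $\nabla_f=\delta_f-\dbar$. Away from the zeros of $f$, the Cauchy-Fantappi\`e-Leray form
\[
u^f=\sum_{k\ge1}u^f_k,\qquad u^f_k=\frac{s\wedge(\dbar s)^{k-1}}{|f|^{2k}},
\]
satisfies $\nabla_fu^f=1$. Andersson, \cite{A}, defined the residue current of $f$ by analytic continuation as $R^f=\dbar|f|^{2\lambda}\wedge u^f|_{\lambda=0}$. For the trivial metric its coefficients are the Bochner-Martinelli currents of Passare, Tsikh and Yger, \cite{PTY}, who showed that for a complete intersection one recovers the product of Coleff and Herrera, \cite{CH}.

From now on $f=f_1\oplus\cdots\oplus f_r$, where $f_i\not\equiv0$ is a holomorphic section of a Hermitian bundle $E_i^*$ of rank $m_i$, and $E=E_1\oplus\cdots\oplus E_r$ has the direct sum metric. We write $Y_i=f_i^{-1}(0)$ and $Y=f^{-1}(0)$. In \cite{W} Wulcan introduced the product
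\begin{equation}\label{product}
R^{f_1}\wedge\cdots\wedge R^{f_r}=\dbar|f_1|^{2\lambda}\wedge u^{f_1}\wedge\cdots\wedge\dbar|f_r|^{2\lambda}\wedge u^{f_r}\big|_{\lambda=0}
\end{equation}
and proved the following.

\begin{thm}[Wulcan \cite{W}]\label{wulcan}
If $\codim Y=m_1+\cdots+m_r$, then
\begin{equation}\label{fact}
R^f=R^{f_1}\wedge\cdots\wedge R^{f_r}.
\end{equation}
\end{thm}

She also showed by an example that it is not enough for the $Y_i$ to intersect properly. The complete intersection case has since been refined. Building on \cite{S} and \cite{BS}, L\"ark\"ang and Samuelsson Kalm, \cite{LS}, proved that one may then give each factor in \eqref{product} its own parameter and obtain a function that is holomorphic at the origin. Andersson, \cite[Theorem 4.2]{A2}, extended Theorem~\ref{wulcan} to the currents of free resolutions of minimal length of Cohen-Macaulay ideals; a Koszul complex is such a resolution only for a complete intersection. To our knowledge, no earlier result gives \eqref{fact} under a weaker hypothesis, or gives a converse.

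In this paper we determine when \eqref{fact} holds. Let $B_i\subset\PP(E_i^*)$ be the closure of the graph of $[f_i]$, that is, the blow-up of $X$ along the ideal of $f_i$. Let $B$ be the closure of the graph of $([f_1],\ldots,[f_r])$ in
\[
\PP=\PP(E_1^*)\times_X\cdots\times_X\PP(E_r^*).
\]
A subscript indicates the part lying over a point or a subset of $X$. For $z\in Y_i$ the number
\[
\ell_i(z)=1+\dim (B_i)_z
\]
is the \emph{analytic spread} of the ideal of $f_i$ at $z$. It satisfies $\codim_zY_i\le\ell_i(z)\le m_i$. The empty set has dimension $-\infty$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The factorization \eqref{fact} holds for all Hermitian metrics on the $E_i^*$.
\item[(ii)] There are Hermitian metrics $h_i$ on the $E_i^*$ such that \eqref{fact} holds for $c_1h_1,\ldots,c_rh_r$ for all constants $c_i>0$.
\item[(iii)] $\codim\{z\in Y:\ell_1(z)+\cdots+\ell_r(z)\ge j\}\ge j$ for every $j$.
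\item[(iv)] $\dim B_Y\le n-r$.
\end{enumerate}
\end{thm}

Since $\ell_i\le m_i$, a complete intersection satisfies (iii), so Theorem~\ref{wulcan} is a special case. Condition (iv) says that the $r$ exceptional divisors $B_{Y_i}$ of $B$ intersect properly. It puts no restriction on the ranks $m_i$ or on the individual ideals. The constants in (ii) cannot be dispensed with: in Example~\ref{lines}, \eqref{fact} holds for one choice of metrics although the $Y_i$ do not even intersect properly.

The theorem is a consequence of three statements. The first is purely geometric.

\begin{prop}\label{geom}
Conditions {\rm (iii)} and {\rm (iv)} are equivalent.
\end{prop}

For the second, put $f_0=f$ and, for $0\le i\le r$,
\[
U_i=|f_i|^{2\lambda_i}u^{f_i},\qquad R_i=1-|f_i|^{2\lambda_i}+\dbar|f_i|^{2\lambda_i}\wedge u^{f_i}.
\]
Products of these forms are continued analytically, as currents, to the set where all $\operatorname{Re}\lambda_i>0$.

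\begin{thm}\label{suff}
If $\dim B_Y\le n-r$, then both
\[
R_1\wedge\cdots\wedge R_r\qquad\text{and}\qquad\dbar|f_1|^{2\lambda_1}\wedge u^{f_1}\wedge\cdots\wedge\dbar|f_r|^{2\lambda_r}\wedge u^{f_r}
\]
tend to $R^f$ as $\lambda_1,\ldots,\lambda_r\to0^+$ in any manner.
\end{thm}

In particular the recursive products of \cite{AW} and \cite{LS}, which are iterated limits of the first expression, also equal $R^f$, whatever the order of the factors.

\begin{thm}\label{nec}
If $\dim B_Y>n-r$, then condition {\rm (ii)} fails.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (i) implies (ii). Theorem~\ref{nec} shows that (ii) implies (iv), and Theorem~\ref{suff}, with all $\lambda_i$ equal, shows that (iv) implies (i). Proposition~\ref{geom} completes the proof.
\end{proof}

Theorem~\ref{suff} is proved with $\nabla_f$-potentials, following \cite{A} and \cite{W}; the new point is to count degrees on $B$ rather than on $X$. Theorem~\ref{nec} is the harder part. For line bundles Passare, \cite{P}, showed that \eqref{product} is an average of limits along paths $\epsilon_i=\epsilon^{w_i}$. We prove a similar formula for a special class of test forms and show that, under (ii), $R^f$ corresponds to a single exponent $w$. We then have to exclude that this one value equals the average by accident. This is done with Berndtsson's convexity theorem for Bergman kernels.

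The paper is organized as follows. Section~\ref{blow} fixes notation and contains the proof of Proposition~\ref{geom}. Theorem~\ref{suff} is proved in Section~\ref{proper}. In Section~\ref{nonproper} we deduce Theorem~\ref{nec} from five lemmas, which are proved in Section~\ref{lemmas}. Section~\ref{examples} contains examples.

\section{Blow-ups and products of residue currents}\label{blow}

Locally on $X$, Hironaka's theorem gives a proper modification $\pi\colon\widetilde X\to X$ such that the ideals of $f_1,\ldots,f_r$ and $f$ become locally principal and $H=\pi^{-1}(\bigcup Y_i)$ is a simple normal crossings divisor, outside which $\pi$ is biholomorphic. It factors through a proper surjection $p\colon\widetilde X\to B$. We usually omit $\pi^*$ and $p^*$.

Locally $f_i=g_if_i'$, where $f_i'$ is a holomorphic frame of the tautological line bundle over $\PP(E_i^*)$ and $g_i$ is a holomorphic function on $B$. In suitable coordinates $\tau$ on $\widetilde X$, each $g_i$ is a monomial times a unit. If $H_j$ are the components of $H$, we write the divisor of $g_i$ as
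\[
D_i=\sum_ja_{ij}H_j,\qquad\text{and put}\quad a_j=(a_{1j},\ldots,a_{rj}).
\]
A \emph{stratum} is a connected component of an intersection of some of the $H_j$; this includes $\widetilde X$ itself. After shrinking $X$ we may assume that there are finitely many strata.

The following standard fact is proved by integrating by parts in each variable, cf.\ \cite{PTY} and \cite{W}.

\begin{lma}\label{basic}
Let $\varphi$ be a test function in $\C^n$, let $v_0,\ldots,v_r$ be smooth and positive, and let $\alpha\in\mathbb N^n$ and $L\subset\{1,\ldots,n\}$. Then
\[
(\mu,\lambda)\mapsto\prod_{l\in L}\mu_l\int\frac{|\tau_1|^{2\mu_1}\cdots|\tau_n|^{2\mu_n}\,v_0^{\lambda_0}\cdots v_r^{\lambda_r}\,\varphi}{\tau^\alpha\prod_{l\in L}\bar\tau_l}\,dV
\]
extends holomorphically to the set where all $\operatorname{Re}\mu_l>-1$. If the data depend smoothly on a parameter, the extension depends continuously on it.
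\end{lma}

On $\widetilde X$ each $u^{f_i}_k$, $0\le i\le r$, is a smooth form divided by a holomorphic monomial, and so is $\dbar u^{f_i}_k$. Moreover
\begin{equation}\label{replace}
\frac\lambda k|f_i|^{2\lambda-2k}(\dbar s_i)^k=\dbar|f_i|^{2\lambda}\wedge u_k^{f_i}+\frac\lambda k|f_i|^{2\lambda}\dbar u^{f_i}_k .
\end{equation}
The last term has a factor $\lambda$ but no antiholomorphic pole. By Lemma~\ref{basic} we may therefore replace $\dbar|f_i|^{2\lambda}\wedge u^{f_i}_k$ by the left hand side of \eqref{replace}, both in the definition of $R^f$ and in \eqref{product}.

\begin{proof}[Proof of Proposition~\ref{geom}]
Let $F=B_1\times_X\cdots\times_XB_r$. For $z\in Y$ we have $\dim F_z=\sum\ell_i(z)-r$, so (iii) means that $\dim F_Y\le n-r$. Since $B\subset F$, (iii) implies (iv). For the converse it suffices to show that (iv) implies $F_Y=B_Y$.

We use Grothendieck's connectedness theorem, \cite[Exp.~XIII, Th.~2.1]{G}: if the zero set of $q$ holomorphic functions on an irreducible germ of dimension $N$ is the union of two germs, neither of which contains the other, then their intersection has dimension at least $N-q-1$.

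Let $\widehat B_i$ be the normalization of $B_i$, let $\widehat F=\widehat B_1\times_X\cdots\times_X\widehat B_r$, and let $\widehat B\subset\widehat F$ be the closure of the part over $X\setminus\bigcup Y_i$. The natural finite map takes $\widehat F$ onto $F$ and $\widehat B$ onto $B$. Let $F'$ be the union of the components of $\widehat F$ other than $\widehat B$. It lies over $\bigcup_{i\ne j}(Y_i\cap Y_j)$.

Suppose that $F_z\ne B_z$ for some $z\in Y$. By Zariski's main theorem $\widehat F_z$ is connected, so it contains a point $b\in\widehat B\cap F'$. Near $b$, $\widehat F$ is cut out by $(r-1)n$ equations in the normal space $\prod\widehat B_i$, which has dimension $rn$. Hence $\dim_b(\widehat B\cap F')\ge n-1$. Thus, for some $i\ne j$, the set $B_{Y_i\cap Y_j}$ has dimension at least $n-1$ at a point over $z$. Imposing the $r-2$ remaining equations $g_l=0$, we get $\dim B_Y\ge n-r+1$, contrary to (iv).
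\end{proof}

\section{The proper case}\label{proper}

\begin{proof}[Proof of Theorem~\ref{suff}]
For large $\lambda_i$ we have $\nabla_fU_i=1-R_i$ and $\nabla_fR_i=0$. As in \cite{W}, put $V=\sum_{i=1}^rU_i\wedge R_{i-1}\wedge\cdots\wedge R_1$, so that $\nabla_fV=1-R_1\wedge\cdots\wedge R_r$. Then
\[
R_1\wedge\cdots\wedge R_r-R_0=\nabla_f\big(U_0\wedge R_1\wedge\cdots\wedge R_r-R_0\wedge V\big),
\]
and this persists under analytic continuation. We have $R_0\to R^f$ as $\lambda_0\to0^+$, and the right hand side tends to zero by parts (a) and (b) of Lemma~\ref{vanish} below. By part (c), the two expressions in the theorem have the same limit.
\end{proof}

\begin{lma}\label{vanish}
Assume that $\dim B_Y\le n-r$, and let $A$ be one of the following:
\begin{enumerate}
\item[(a)] $U_0\wedge R_1\wedge\cdots\wedge R_r$;
\item[(b)] $R_0\wedge U_i\wedge R_{i-1}\wedge\cdots\wedge R_1$, where $1\le i\le r$;
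\item[(c)] $A_1\wedge\cdots\wedge A_r$, where each $A_j$ is $1-|f_j|^{2\lambda_j}$ or $\dbar|f_j|^{2\lambda_j}\wedge u^{f_j}$, and at least one is of the first kind.
\end{enumerate}
Then $A\to0$ as $\lambda_0,\ldots,\lambda_r\to0^+$.
\end{lma}

\begin{proof}
Let $\phi$ be a test form. After a partition of unity we compute $\int A\wedge\phi$ in a chart on $\widetilde X$. There the ideal $(g_1,\ldots,g_r)$ is principal, so it is generated by some $g_\iota$, and thus by a monomial $\tau^b$. Write $g_j=\tau^b\tilde g_j$ and $|f|^2=|\tau^b|^2v$. Call $\tau_l$ \emph{central} if it divides $\tau^b$. In that case $p$ maps $\{\tau_l=0\}$ into $B_Y$.

We have $s_j=\bar g_j\theta_j$, where $\theta_j$ is a smooth local section of $E_j$ over $\PP$. With $\eta_j=d\bar g_j/\bar g_j$ and $1\le j\le r$,
\begin{gather*}
u^{f_j}_k=\frac{\theta_j\wedge(\dbar\theta_j)^{k-1}}{g_j^k|f_j'|^{2k}},\qquad
\dbar|f_j|^{2\lambda_j}=\lambda_j|f_j|^{2\lambda_j}\big(\eta_j+\dbar\log|f_j'|^2\big),\\
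s=\bar\tau^b\sum_j\overline{\tilde g_j}\,\theta_j,\qquad
\dbar s=\bar\tau^b\sum_j\overline{\tilde g_j}\,\big(\eta_j\wedge\theta_j+\dbar\theta_j\big),\\
\dbar|f|^{2\lambda_0}=\lambda_0|f|^{2\lambda_0}v^{-1}\sum_j|\tilde g_jf_j'|^2\big(\eta_j+\dbar\log|f_j'|^2\big).
\end{gather*}
Insert these formulas in $A$ and multiply out. We claim that each nonzero term contains at most $r-1$ of the forms $\eta_j$. In case (c) this is clear. For the other cases, note that each term of a $U_i$ has more factors $\theta_j$ than factors $\eta_j$, and each term of an $R_i$ has at least as many. Since $\theta_j\wedge\theta_j=0$, a nonzero term has at most $r$ factors $\theta_j$, and the claim follows.

All other antiholomorphic differentials in $A\wedge\phi$ come from smooth forms on $\PP$. So each term of bidegree $(n,n)$ contains a factor $\Psi=d\bar\zeta_{i_1}\wedge\cdots\wedge d\bar\zeta_{i_{n-r+1}}$, where $\zeta$ are coordinates on $\PP$. (If $n<r$, then $Y$ is empty, no variable is central, and we take $\Psi=1$.) Since $\dim B_Y\le n-r$, the pullback of $\Psi$ to $\{\tau_l=0\}$ vanishes if $\tau_l$ is central. As $\Psi$ is antiholomorphic, each of its terms then contains $\bar\tau_l$ or $d\bar\tau_l$. Hence $\Psi$ cancels all poles $d\bar\tau_l/\bar\tau_l$ in central variables.

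The forms $\overline{\tilde g_j}\eta_j$ have no poles in the other variables. Thus the remaining antiholomorphic poles $1/\bar\tau_l$, $l\in L$, are non-central, and they come from distinct factors $\dbar|f_{j(l)}|^{2\lambda_{j(l)}}$ with $j(l)\ne0,\iota$. The total exponent $\mu_l$ of $|\tau_l|^2$ is at least $\lambda_{j(l)}$, so $\prod_{l\in L}\lambda_{j(l)}/\mu_l\le1$. By Lemma~\ref{basic}, each term is this bounded factor times a function that is holomorphic at the origin.

Finally, for $j=0$ or $j=\iota$, each term of $A$ contains either $\dbar|f_j|^{2\lambda_j}$ or $1-|f_j|^{2\lambda_j}$. In the first case there is an unused factor $\lambda_j$. In the second case we have a difference of two integrals. Their bounded factors agree, since $|f_j|^{2\lambda_j}$ only changes the exponents of central variables, and their holomorphic factors agree at the origin. In both cases the term tends to zero.
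\end{proof}

\section{The non-proper case}\label{nonproper}

We first reduce to the case where (iv) fails at a single point.

\begin{lma}\label{slice}
Assume that {\rm (ii)} holds and that $\dim B_Y>n-r$. Then, after replacing $X$ by a ball in a suitable submanifold, {\rm (ii)} still holds, $0\in Y$, and
\begin{equation}\label{isolated}
\dim B_0>n-r,\qquad\dim B_{Y\setminus\{0\}}\le n-r .
\end{equation}
\end{lma}

From now on we assume \eqref{isolated}; in particular $r\ge2$. Choose holomorphic frames of the $E_i^*$ that are orthonormal at $0$. The metrics for which these frames are orthonormal everywhere will be called \emph{flat}. We may assume that $|f_i|<1$ for both the given and the flat metrics. Put $\xi_i=-\log|f_i|^2$ and $\xi=(\xi_1,\ldots,\xi_r)$.

Let $\varepsilon_1,\ldots,\varepsilon_r$ be the standard basis of $\R^r$, let $\one=\sum\varepsilon_i$, and let $|w|=\sum|w_i|$. Inequalities between vectors are meant componentwise. Let $\W$ be the union of the hyperplanes spanned by $r-1$ of the vectors $a_j$ and $\varepsilon_i$. Points outside $\W$ are called \emph{generic}.

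The \emph{generators} of a pair $(Z,S)$, where $Z$ is a stratum and $S\subset\{1,\ldots,r\}$, are the vectors $a_j$ with $H_j\supset Z$ and the vectors $-\varepsilon_i$ with $i\notin S$. If they are linearly independent, we let $C(Z,S)$ be the relatively open cone that they span. We call $(Z,S)$ a \emph{cell} if they form a basis of $\R^r$, so that $\codim Z=|S|$. We then let $\Delta(Z,S)$ be the absolute value of their determinant. We say that $Z$ \emph{lies over $0$} if $\pi(Z)=\{0\}$; such a stratum is compact.

Fix $k\in\mathbb N^r$ with $|k|=n$. Let $S=\{i:k_i>0\}$ and $\kappa=\prod_{i\in S}(k_i-1)!$. For forms $\phi,\phi'$ of bidegree $(d,0)$ with values in $\bigotimes\Lambda^{k_i}E_i^*$ we write
\[
\langle\phi,\phi'\rangle=(\sqrt{-1})^{d^2}(2\pi)^{-d}\sum\phi_I\wedge\overline{\phi'_I}
\]
in an orthonormal frame. When $d=n$ we put $\Theta(\phi,\phi')=\kappa\langle\phi,\phi'\rangle/\prod|f_i|^{2k_i}$. A holomorphic $n$-form $\phi$ with values in this bundle is called \emph{logarithmic} if $\pi^*\phi/g^k$ has at most simple poles along $H$.

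Let $J=\bigwedge_i(Df_i)^{k_i}/k_i!$, where $D$ is the Chern connection. Since $Df_i=g_i(d\log g_i\,f_i'+Df_i')$, we have
\begin{equation}\label{J}
\frac{\pi^*J}{g^k}=\bigwedge_{i\in S}(d\log g_i\wedge\alpha_i+\alpha_i'),\qquad\alpha_i=\frac{f_i'\wedge(Df_i')^{k_i-1}}{(k_i-1)!},
\end{equation}
with $\alpha_i'$ smooth. For the flat metrics $J$ is thus a logarithmic form.

For a cell $(Z,S)$, let $\Res_Z\phi$ be the Poincar\'e residue of $\pi^*\phi/g^k$ along $Z$, and put
\[
\Theta_Z(\phi,\phi')=\kappa\langle\Res_Z\phi,\Res_Z\phi'\rangle\Big/\prod|f_i'|^{2k_i}.
\]
This does not depend on the local choices. By \eqref{J}, $\Res_ZJ=\pm\Delta(Z,S)\bigwedge\alpha_i$ is smooth, so $\Theta_Z(\phi,J)$ is locally integrable on $Z$ when $\phi$ is logarithmic. For generic $w$ and a test function $\chi$, define
\[
\gamma_k^\chi(w).\phi=\sum_Z\frac1{\Delta(Z,S)}\int_Z\chi\,\Theta_Z(\phi,J),
\]
where the sum is over the cells $(Z,S)$ with $w\in C(Z,S)$.

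Let $\chi_\rho$ be a cutoff function with values in $[0,1]$, equal to $1$ on $\{|z|<\rho\}$ and supported in $\{|z|<2\rho\}$, and put $\gamma_k(w)=\lim_{\rho\to0}\gamma_k^{\chi_\rho}(w)$. This is a functional on germs at $0$ of logarithmic forms. Only the cells over $0$ contribute to it, so it is the same for the given and the flat metrics.

For the flat metrics let $\omega_i=\frac{\sqrt{-1}}{2\pi}\partial\dbar\log|f_i'|^2$. This is the pullback of the Fubini-Study form, and it represents $-c_1(\mathcal O(D_i))$. We have $\langle\alpha_i,\alpha_i\rangle=|f_i'|^{2k_i}\omega_i^{k_i-1}/(k_i-1)!$, and therefore
\begin{equation}\label{M}
M_k(w):=\gamma_k(w).J=\sum_Z\Delta(Z,S)\int_Z\bigwedge_{i\in S}\omega_i^{k_i-1}\ \ge0,
\end{equation}
where the sum is over the cells $(Z,S)$ over $0$ with $w\in C(Z,S)$.

\begin{lma}\label{asymp}
Let $\phi$ be logarithmic near the support of the test function $\chi$, and let the metrics be the given or the flat ones.

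{\rm (a)} The function
\[
G(x)=e^{k\cdot x}\int\chi\exp\Big(-\sum e^{x_i}|f_i|^2\Big)\langle\phi,J\rangle
\]
is bounded on $\R^r$, even if the integrand is replaced by its absolute value. Moreover $G(x)-\gamma_k^\chi(x).\phi\to0$ as $\dist(x,\W)\to\infty$.

{\rm (b)} If $k>0$ and $x\ge0$, then
\[
\lim_{\lambda\to0^+}\lambda^re^{|x|}\int_{\lambda\xi>x}\chi\prod|f_i|^{2\lambda}\,\Theta(\phi,J)=\int_{\R^r_+}\gamma^\chi_k(x+w).\phi\;e^{-|w|}\,dw,
\]
and the integrals on the left converge absolutely.
\end{lma}

\begin{lma}\label{average}
If {\rm (ii)} holds, there is a generic $w^0>0$ such that $\gamma_k(w^0)=0$ whenever some $k_i=0$, and
\begin{equation}\label{mean}
\gamma_k(w^0)=\int_{\R^r_+}\gamma_k(w)e^{-|w|}\,dw\qquad\text{whenever }k>0.
\end{equation}
\end{lma}

\begin{lma}\label{rigid}
Let $k>0$. If \eqref{mean} holds for some generic $w^0>0$, then $M_k(w)=M_k(w^0)$ for all generic $w>0$.
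\end{lma}

\begin{remark}
A step function can of course take its mean value without being constant. The point is that \eqref{mean} is an identity of functionals on all logarithmic forms. It forces equality in a sharp $L^2$-estimate, and the case of equality is rigid.
\end{remark}

\begin{lma}\label{walls}
For every generic $w^0>0$ there is a generic $y>0$ such that
\[
\sum_{|k|=n}M_k(y)y^{-k}<\sum_{|k|=n}M_k(w^0)y^{-k}.
\]
\end{lma}

\begin{proof}[Proof of Theorem~\ref{nec}]
Suppose that (ii) holds. By Lemma~\ref{slice} we may assume \eqref{isolated}. Take $w^0$ as in Lemma~\ref{average}, and let $y>0$ be generic. If some $k_i=0$, then $M_k(w^0)=0\le M_k(y)$. If $k>0$, then $M_k(w^0)=M_k(y)$ by Lemma~\ref{rigid}. This contradicts Lemma~\ref{walls}.
\end{proof}

\section{Proofs of the lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{slice}]
Let $W\subset Y$ be the image of the union of the components of $B_Y$ of dimension greater than $n-r$. It is an analytic set. Near a regular point of $W$, choose coordinates $(z,z')\in\C^{n-d}\times\C^d$ such that $W=\{z=0\}$. One of the components maps onto $W$ there, so every fibre of $B$ over $W$ has dimension greater than $n-d-r$.

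By Sard's theorem we can choose $z_0'$ that is a regular value of $z'\circ\pi$ on every stratum, and such that $B_{Y\setminus W}$ meets $\{z'=z_0'\}$ in dimension at most $n-d-r$. Let $X'$ be the slice $\{z'=z_0'\}$. Then $\pi^{-1}(X')$ is smooth and transversal to the strata. Hence no $f_i$ vanishes identically on $X'$, and $B_{X'}=p(\pi^{-1}X')$ is the space $B$ associated with the restricted sections. This gives \eqref{isolated} on $X'$.

It remains to restrict \eqref{fact}, for each choice of the constants $c_i$. Let $A^\lambda$ be the difference of the forms that define its two sides. Let $\phi$ be a test form in $z$, and let $I(\lambda,z')$ be the integral of $A^\lambda\wedge\phi$ over the slice through $z'$. By transversality, for $z'$ near $z_0'$ we can include $z'-z_0'$ among the coordinates $\tau$, none of these dividing any $g_i$. By Lemma~\ref{basic}, $I(\lambda,z')$ extends holomorphically to $\lambda=0$, continuously in $z'$. By \eqref{fact}, $\int I(0,z')\phi'=0$ for all test forms $\phi'$ of top degree in $z'$ supported near $z_0'$. Hence $I(0,z_0')=0$.
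\end{proof}

\begin{proof}[Proof of Lemma~\ref{asymp}]
We use a partition of unity and work in a chart $\{|\tau_l|<1\}$. Write $\tau_l=e^{-v_l/2+\sqrt{-1}\vartheta_l}$. Then $\xi=\sum v_la_l$ plus a smooth function, where $a_l=0$ if $\{\tau_l=0\}$ is not part of $H$.

Expand \eqref{J}. The coefficient of a pole $\bigwedge_{l\in\sigma}d\tau_l/\tau_l$ is a combination of minors of the matrix $(a_{il})_{i\in S,\,l\in\sigma}$ of order $|\sigma|$. So only those sets $\sigma$ occur for which this matrix has rank $|\sigma|$. Since $\phi$ is logarithmic, $\chi\Theta(\phi,J)$ is a sum, over such $\sigma$, of terms
\begin{equation}\label{term}
F_\sigma(\tau)\prod_{l\in\sigma}\frac{dv_l\,d\vartheta_l}{2\pi}\prod_{l\notin\sigma}\frac{dV(\tau_l)}{\tau_l},
\end{equation}
with $F_\sigma$ smooth and compactly supported. The last product is integrable, so by dominated convergence we may fix the $\tau_l\ne0$ with $l\notin\sigma$. If $|\sigma|=|S|$, then $\{\tau_\sigma=0\}$ is part of a stratum $Z$ such that $(Z,S)$ is a cell. Setting $\tau_\sigma=0$ in $F_\sigma$ then gives $\chi\Theta_Z(\phi,J)$.

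(a) We have $G(x)=\int\chi K(x-\xi)\Theta(\phi,J)$, where
\[
K(y)=\kappa^{-1}\exp\sum_i(k_iy_i-e^{y_i})\le C\exp\Big(-\sum_{i\in S}|y_i|\Big).
\]
The map $v_\sigma\mapsto(\sum_{l\in\sigma}a_{il}v_l)_{i\in S}$ is injective, so the integral over $v_\sigma$ is uniformly bounded. This proves the first claim.

If $|\sigma|<|S|$, the $a_l$ with $l\in\sigma$ and the $\varepsilon_i$ with $i\notin S$ span a subspace contained in $\W$. The term \eqref{term} then contributes $o(1)$ as $\dist(x,\W)\to\infty$.

If $|\sigma|=|S|$, write $x=\sum_{l\in\sigma}u_la_l-\sum_{i\notin S}u_i'\varepsilon_i$. All these coefficients tend to infinity in absolute value. Substitute $v_\sigma=u+v'$. If some $u_l\to-\infty$, the domain of integration in $v'$ moves off to infinity. If some $u_i'\to-\infty$, the factor $\exp(-e^{y_i})$ of $K$ tends to $0$. Otherwise $x\in C(Z,S)$, $\tau_\sigma\to0$, and the factors of $K$ with $i\notin S$ tend to $1$. The rest of $K$ has integral $1$ over $\R^S$, so the limit is $\Delta(Z,S)^{-1}\int_Z\chi\Theta_Z(\phi,J)$.

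(b) Here $\prod|f_i|^{2\lambda}=e^{-\lambda|\xi|}$. Substitute $v_\sigma=v'/\lambda$. The terms with $|\sigma|<r$ contribute $O(\lambda)$. For $|\sigma|=r$ we have $\tau_\sigma\to0$ and $\lambda\xi\to\sum_{l\in\sigma}v_l'a_l$. By dominated convergence the limit is
\[
\frac1{\Delta(Z,S)}\int_Z\chi\Theta_Z(\phi,J)\int_{C(Z,S)\cap\{w>x\}}e^{|x|-|w|}\,dw .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{average}]
Multiply the metric on $E_i^*$ by $e^{x_i}$, and let $R^{f,x}$ be the resulting current $R^f$. This does not change $u^{f_i}$, and it multiplies $|f_i|^{2\lambda}$ by $e^{\lambda x_i}$. So \eqref{product} is unchanged, and by (ii), $R^{f,x}$ is independent of $x$.

We apply the $\bigotimes\Lambda^{k_i}E_i$-components of the two sides of \eqref{fact} to $\chi\phi$, where $\phi$ is logarithmic. The pairing of $\bigwedge(\dbar s_i)^{k_i}/k_i!$ with $\phi$ is a nonzero constant times $\langle\phi,J\rangle$. This constant is common to both sides, and we omit it.

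By \eqref{replace}, $R^{f,x}.\chi\phi$ is the limit as $\lambda\to0^+$ of
\[
(n-1)!\,\lambda e^{k\cdot x}\!\int\!\chi\Big(\sum e^{x_i}|f_i|^2\Big)^{\lambda-n}\langle\phi,J\rangle=\frac{(n-1)!}{\Gamma(n-\lambda)}\,\lambda\int_\R e^{-\lambda t}G(x+t\one)\,dt .
\]
The integrals converge absolutely for $0<\lambda<1$, by Lemma~\ref{asymp}(a) and the bound $G(x+t\one)=O(e^{nt})$ for $t<0$. By the same bound, the range $t<0$ does not contribute to the limit.

Fix a generic $x^0$, and put $w^0=\one+\epsilon x^0$ with $\epsilon>0$ small. Let $x=Nx^0$ with $N>0$. For large $t$ the point $x+t\one$ lies in the same component of $\R^r\setminus\W$ as $w^0$, at distance at least $N\dist(x^0,\W)$ from $\W$. By Lemma~\ref{asymp}(a), $R^{f,x}.\chi\phi\to\gamma_k^\chi(w^0).\phi$ as $N\to\infty$. Since $R^{f,x}$ is independent of $x$, we get $R^f.\chi\phi=\gamma_k^\chi(w^0).\phi$.

If some $k_i=0$, the product \eqref{product} has no component in $\bigotimes\Lambda^{k_i}E_i$. If $k>0$, then by \eqref{replace} and Lemma~\ref{asymp}(b) its action on $\chi\phi$ is
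\[
\lim_{\lambda\to0^+}\lambda^r\int\chi\prod|f_i|^{2\lambda}\Theta(\phi,J)=\int_{\R^r_+}\gamma_k^\chi(w).\phi\;e^{-|w|}\,dw.
\]
Now take $\chi=\chi_\rho$ and let $\rho\to0$.
\end{proof}

For the next proof we need the plurisubharmonic variation of Bergman kernels, applied to the domain $\{(z,\zeta):\psi(z)+\operatorname{Re}\zeta<0\}$. It is due to Berndtsson, \cite{Be}, for point evaluations, and to Bao and Guan, \cite{BG}, for general jets.

\begin{thm}\label{berndtsson}
Let $\varphi$ and $\psi<0$ be plurisubharmonic in a ball centered at $0$, with $\psi(0)=-\infty$. Let $\beta$ be a finite linear combination of derivatives at $0$. Then
\[
t\mapsto\sup\Big\{|\beta(h)|^2:\ h\in\mathcal O(\{\psi<-t\}),\ \int_{\{\psi<-t\}}|h|^2e^{-\varphi}\,dV\le1\Big\}
\]
is logarithmically convex on $[0,\infty)$, the zero function being allowed.
\end{thm}

Comparing dual norms at $t=0$ and $t=\infty$ by means of this convexity is the method of Berndtsson and Lempert, \cite{BL}. What we need is the case of equality, in a limit as $\lambda\to0$.

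\begin{proof}[Proof of Lemma~\ref{rigid}]
We use the flat metrics and drop $k$ and $S=\{1,\ldots,r\}$ from the notation. Let $Z$ run through the cells over $0$, and put
\[
\gamma_Z.\phi=\frac1{\Delta(Z)}\int_Z\Theta_Z(\phi,J),\qquad M_Z=\gamma_Z.J\ge0.
\]
We may assume that some $M_Z>0$, since otherwise $M_k\equiv0$. Let $\mathcal H$ be the span of the functionals $\gamma_Z$. For $x\ge0$ let
\[
\varpi_Z(x)=\int_{C(Z)\cap\{w>x\}}e^{|x|-|w|}\,dw>0,
\]
and
\[
\bar\gamma(x)=\int_{\R_+^r}\gamma(x+w)e^{-|w|}\,dw=\sum_Z\varpi_Z(x)\gamma_Z,\qquad\Phi(x)=\bar\gamma(x).J>0 .
\]
The hypothesis is that $\gamma(w^0)=\bar\gamma(0)$.

\smallskip
\emph{Step 1: A family of norms.} For holomorphic forms $\phi$ on $\Omega=\{|z|<\rho,\ \lambda\xi>x\}$ put
\[
\|\phi\|^2=\lambda^re^{|x|}\int_\Omega\prod|f_i|^{2\lambda}\,\Theta(\phi,\phi).
\]
If $\lambda|a_j|<1$ for all $j$, every $\phi$ of finite norm is logarithmic. Each $\beta\in\mathcal H$ annihilates the logarithmic germs that vanish to high enough order at $0$, so it extends to a functional on a space of finite jets. Let $N_{\lambda,\rho}(x;\beta)$ be the square of its dual norm.

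For $w>0$ the function $t\mapsto N_{\lambda,\rho}(tw;\beta)$ is logarithmically convex. To see this, apply Theorem~\ref{berndtsson} to each coefficient of $\phi$, with
\[
\varphi=\sum(k_i-\lambda)\log|f_i|^2,\qquad\psi=\max_i\frac\lambda{w_i}\log|f_i|^2,
\]
and recall that sums of logarithmically convex functions are logarithmically convex. Here we use that $k>0$.

We claim that
\begin{equation}\label{upper0}
\limsup_{\lambda\to0}N_{\lambda,\rho}\Big(x;\sum b_Z\gamma_Z\Big)\le\sum\frac{|b_Z|^2M_Z}{\varpi_Z(x)} .
\end{equation}
Let $\|\phi_\lambda\|\le1$, where $\lambda\to0$ along a sequence. Take a relatively compact open subset $O$ of $Z$, contained in a chart $(\tau_\sigma,\tau')$ with $Z=\{\tau_\sigma=0\}$, whose closure meets no $H_j$ other than those containing $Z$. Near $O$ we have $\pi^*\phi_\lambda/g^k=h\,d\tau/\prod_{l\in\sigma}\tau_l$, with $h$ holomorphic over $\Omega$. Let $Q$ be a compact subset of $\{v\in\R^\sigma:v>0,\ \sum v_la_l>x\}$.

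If $\lambda$ is small, $\lambda v\in Q$ and $\tau'\in O$, then the polydisc $\{|\tau_l|^2\le e^{-v_l}\}\times\{\tau'\}$ lies over $\Omega$. So the mean of $|h|^2$ over its distinguished boundary is at least $|h(0,\tau')|^2$. Integrating over $v$ and $\tau'$, we see that this region contributes at least
\[
(1-o(1))\int_Qe^{|x|-|\sum v_la_l|}\,dv\int_O\Theta_Z(\phi_\lambda,\phi_\lambda)
\]
to $\|\phi_\lambda\|^2$. As $Q$ increases, the first integral tends to $\varpi_Z(x)/\Delta(Z)$. Sets $O$ with disjoint closures give disjoint regions for small $\lambda$.

Now $\Res_Z\phi_\lambda$ is a holomorphic section of a fixed vector bundle over the compact connected manifold $Z$. These sections form a finite-dimensional space, and we have just bounded them on $O$. Along a subsequence they therefore converge for every $Z$, say to $\Res_Z\phi_\infty$ (this notation refers only to the limit sections). Exhausting each $Z$ up to a null set by finite unions of sets $O$, we get
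\[
\sum_Z\frac{\varpi_Z(x)}{\Delta(Z)}\int_Z\Theta_Z(\phi_\infty,\phi_\infty)\le1 .
\]
Thus \eqref{upper0} follows from the Cauchy-Schwarz inequality.

Take the limit of $N_{\lambda,\rho}$ along ultrafilters, first as $\lambda\to0$ and then as $\rho\to0$. We obtain semipositive Hermitian forms $N(x;\cdot,\cdot)$ on $\mathcal H$, and we write $N(x;\beta)=N(x;\beta,\beta)$. For $w>0$, $t\mapsto N(tw;\beta)$ is logarithmically convex. Moreover
\begin{equation}\label{bounds}
\frac{|\beta.J|^2}{\Phi(x)}\le N(x;\beta)\le\sum\frac{|b_Z|^2M_Z}{\varpi_Z(x)}\qquad\text{if }\beta=\sum b_Z\gamma_Z .
\end{equation}
The lower bound is obtained by testing with $\phi=J$ and using Lemma~\ref{asymp}(b).

For $\beta=\bar\gamma(x)$ both bounds equal $\Phi(x)$. Hence $\bar\gamma(x)$ lies in the kernel of the semipositive form $N(x;\beta)-|\beta.J|^2/\Phi(x)$, that is,
\begin{equation}\label{riesz}
N(x;\beta,\bar\gamma(x))=\beta.J\qquad\text{for all }\beta\in\mathcal H .
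\end{equation}

Let $x>0$. By restriction of forms, $N(0;\beta)\le e^{|x|}N(x;\beta)$. By convexity, $N(x;\beta)^2\le N(0;\beta)N(2x;\beta)$. So $N(x;\cdot)$ and $N(0;\cdot)$ have the same kernel. We replace $\mathcal H$ by its quotient by this kernel. By \eqref{bounds}, $\beta.J$ remains well defined.

\smallskip
\emph{Step 2: The case of equality.} Put $\beta_0=\bar\gamma(0)$, and let $\mathcal C$ be the set of generic $w>0$ with $\gamma(w)=\beta_0$. It is an open cone containing $w^0$. We claim that
\begin{equation}\label{flat}
\bar\gamma(x)=\beta_0\qquad\text{for all }x\in\mathcal C .
\end{equation}
Let $w\in\mathcal C$. As $t\to\infty$, $\varpi_Z(tw)$ tends to $1$ if $w\in C(Z)$ and to $0$ otherwise. Applying \eqref{bounds} to $\gamma(w)=\beta_0$, we get
\[
\lim_{t\to\infty}N(tw;\beta_0)=\beta_0.J=N(0;\beta_0).
\]
By convexity, $N(tw;\beta_0)=\Phi(0)$ for all $t\ge0$.

For $\beta\in\mathcal H$ and small $\epsilon\in\C$, the function
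\[
\log N(tw;\beta_0+\epsilon\beta)=\log\Phi(0)+\frac{2\operatorname{Re}\big(\epsilon N(tw;\beta,\beta_0)\big)}{\Phi(0)}+O(|\epsilon|^2)
\]
is convex in $t$. Letting $\epsilon\to0$ from all directions, we see that $N(tw;\beta,\beta_0)$ is affine in $t$. By \eqref{riesz} at $x=0$, it equals $\beta.J+tL(\beta)$, where $L$ is linear and $L(\beta_0)=0$.

Put $\beta_t=\beta_0-\bar\gamma(tw)$, $L_Z=L(\gamma_Z)$ and $\varpi_Z=\varpi_Z(tw)$. By \eqref{riesz},
\[
N(tw;\beta,\beta_t)=tL(\beta),\qquad\text{so that}\qquad N(tw;\beta_t)=-t\sum\varpi_ZL_Z .
\]
The Cauchy-Schwarz inequality and \eqref{bounds} give $t^2|L_Z|^2\le(M_Z/\varpi_Z)N(tw;\beta_t)$. Multiplying by $\varpi_Z$ and summing, we find
\[
t\sum\varpi_Z|L_Z|^2\le\Big(\sum M_Z\Big)\sum\varpi_Z|L_Z| .
\]
The $L_Z$ do not depend on $t$, and all $\varpi_Z>0$. So for large $t$ this is possible only if all $L_Z=0$. Hence $\beta_t=0$ for all $t$, which proves \eqref{flat}.

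\smallskip
\emph{Step 3: Conclusion.} Fix $i$, and apply $\prod_{j\ne i}(1-\partial/\partial x_j)$ to \eqref{flat} in the sense of distributions. This gives
\[
\int_0^\infty\gamma(x+t\varepsilon_i)e^{-t}\,dt=\beta_0,\qquad x\in\mathcal C,
\]
and the equality holds pointwise since the left hand side is continuous off $\W$. Since $\gamma$ is homogeneous of degree zero, replacing $x$ by $cx$ yields
\[
\int_0^\infty\big(\gamma(x+t\varepsilon_i)-\beta_0\big)e^{-ct}\,dt=0\qquad\text{for all }c>0 .
\]
By uniqueness of the Laplace transform, $x+t\varepsilon_i\in\mathcal C$ for almost all $t>0$. Thus the closure of $\mathcal C$ is stable under addition of vectors in $\R_+^r$. It contains $0$, so it is the whole orthant. Hence $M_k(w)=\beta_0.J$ for all generic $w>0$.
\end{proof}

The last lemma rests on a wall-crossing formula, which is related to the balancing condition for Minkowski weights, cf.\ \cite{FS}.

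\begin{proof}[Proof of Lemma~\ref{walls}]
For $y>0$ and $T\subset\{1,\ldots,r\}$ put $Q_T=\prod_{i\in T}(y_i-\omega_i)^{-1}$, expanded in powers of the $\omega_i$. By \eqref{M},
\[
P(w):=\sum_{|k|=n}M_k(w)y^{-k}=\sum\Delta(Z,S)\int_ZQ_S,
\]
where the last sum is over all cells $(Z,S)$ over $0$ with $w\in C(Z,S)$.

Call $(Z,T)$ a \emph{wall} if it has exactly $r-1$ generators, these are linearly independent, and $C(Z,T)$ meets $\{w>0\}$. Then $Z$ is contained in every $D_i$, so $p(Z)\subset B_Y$. Call the wall \emph{active} if $Z$ lies over $0$ and $\int_ZQ_T>0$. Since the $\omega_i$ are semipositive, this does not depend on $y$.

\smallskip
\emph{Step 1: Crossing a wall.} Each facet of a cell that meets $\{w>0\}$ is the cone of a wall, obtained by omitting one generator. Fix a wall $(Z,T)$. Let $\nu(w)=\sum_{i\in T}\nu_iw_i$ be the determinant of its generators and $w$. The cells from which the wall is obtained are of two kinds.
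\begin{itemize}
\item The cells $(Z',T)$, where $Z'$ is a component of $Z\cap H_j$ and $\nu(a_j)\ne0$. They have $\Delta=|\nu(a_j)|$ and lie on the side where $\nu$ has the sign of $\nu(a_j)$.
\item The cells $(Z,T\setminus\{i\})$, where $\nu_i\ne0$. They have $\Delta=|\nu_i|$ and lie on the side where $\nu$ has the sign of $-\nu_i$.
\end{itemize}

Suppose first that $Z$ does not lie over $0$. Then cells of the second kind do not occur in $P$. By \eqref{isolated}, the irreducible set $p(Z)$ has dimension at most $n-r$. If $Z'\subset Z$ is as above and lies over $0$, then $p(Z')$ is a proper subset of $p(Z)$, so $\dim p(Z')<n-r\le\dim Z'$. Hence $\int_{Z'}Q_T=0$, and the wall does not contribute to the jump of $P$.

Suppose next that $Z$ lies over $0$. The divisor $\sum\nu(a_j)H_j=\sum\nu_iD_i$ has no component containing $Z$, and its class is $-\nu(\omega)$. So the contribution of the wall to the jump of $P$, from $\{\nu<0\}$ to $\{\nu>0\}$, is
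\[
\sum_j\nu(a_j)\int_{Z\cap H_j}Q_T-\sum_{i\in T}\nu_i\int_Z(y_i-\omega_i)Q_T=-\nu(y)\int_ZQ_T .
\]
Thus $P$ is nondecreasing along generic segments in $\{w>0\}$ that start at $y$, and it increases strictly when an active wall is crossed.

If an active wall exists, choose $y$ close to it, on the side opposite to $w^0$, and in general position. The segment from $y$ to $w^0$ then crosses this wall, and it meets $\W$ only at points that lie in a single hyperplane and in no subspace spanned by $r-2$ of the vectors $a_j,\varepsilon_i$. We get $P(y)<P(w^0)$, as required.

\smallskip
\emph{Step 2: An active wall exists.} Call a stratum $Z$ \emph{good} if it lies over $0$, the $a_j$ with $H_j\supset Z$ are linearly independent, and the polynomial
\[
d_Z(x)=\int_Z(x_1\omega_1+\cdots+x_r\omega_r)^{\dim Z}
\]
is not identically zero. We first find a good stratum of codimension at most $r-1$.

Let $\Sigma$ be a component of $B_0$ of maximal dimension $n-q$. By \eqref{isolated}, $q\le r-1$ and $\Sigma$ is a component of $B_Y$. We construct strata $\widetilde X=Z_0\supset\cdots\supset Z_q$, with $\codim Z_l=l$, such that $p(Z_l)$ contains $\Sigma$ and has dimension $n-l$.

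Given $Z_l$ with $l<q$, the set $p(Z_l)$ is not contained in $B_Y$, so $Z_l\not\subset D_i$ for some $i$. Then $p(Z_l\cap D_i)=p(Z_l)\cap\{g_i=0\}$ has pure dimension $n-l-1$ and contains $\Sigma$. Hence some component $Z_{l+1}$ of some $Z_l\cap H_j$ with $a_{ij}>0$ has the required properties. The new vector $a_j$ is independent of the earlier ones, because their $i$th coordinates vanish. Finally $p$ maps $Z_q$ onto $\Sigma$ with generically finite fibres, so $Z_q$ is good.

Now let $Z$ be a good stratum whose codimension $q$ is maximal subject to $q\le r-1$. Since $0\in Y$, the sum of the $a_j$ with $H_j\supset Z$ has only positive coordinates. If $q=r-1$, then $(Z,\{1,\ldots,r\})$ is an active wall.

If $q<r-1$, let $A\subset\R^r$ be the span of these $a_j$, and let $\nu\in A^\perp$. As in Step 1, the derivative of $d_Z$ in the direction $\nu$ is a linear combination of the $d_{Z'}$, where $Z'$ is a component of $Z\cap H_j$ and $\nu\cdot a_j\ne0$. By the maximality of $q$, all these $d_{Z'}$ vanish. So $d_Z$ is invariant under translation by $A^\perp$. Choose $S$ such that $(Z,S)$ is a cell. Then $\R^r=\R^S\oplus A^\perp$, so $d_Z$ does not vanish identically on $\R^S$. It follows that $(Z,S\cup\{i\})$ is an active wall for any $i\notin S$.
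\end{proof}

\section{Examples}\label{examples}

\begin{ex}
Suppose that each $\ell_i$ is constant on $Y_i$ and equal to $\codim Y_i$. This is so, for instance, if the ideal of $f_i$ is a power of a complete intersection ideal, with any choice of generators. Then \eqref{fact} holds for all metrics if and only if the $Y_i$ intersect properly.
\end{ex}

\begin{ex}
Let $r=2$ and let $E_2$ be a line bundle. Then $B=B_1$. Condition (iv) says that $f_2$ does not vanish identically on any distinguished variety of $f_1$, that is, on the image in $X$ of any component of the exceptional divisor of $B_1$.

For $f_1=(z_1^2,z_1z_2)$ in $\C^3$, the distinguished varieties are the plane $\{z_1=0\}$ and the $z_3$-axis. So \eqref{fact} holds for all metrics exactly when $f_2$ does not vanish identically on this axis. This explains the counterexample $f_2=z_2z_3$ of \cite{W}. On the other hand \eqref{fact} holds for $f_2=z_2+z_3^2$, although $f$ is not a complete intersection.
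\end{ex}

\begin{ex}\label{lines}
Let $f_1=(z_1,z_2)$ and $f_2=(z_1,z_3)$ in $\C^3$, and let $e_1,e_2$ and $e_3,e_4$ be the frames of $E_1$ and $E_2$. Here $\ell_1(0)+\ell_2(0)=4$, so (iii) fails. Give $E_i^*$ the standard metric multiplied by $c_i$. For a constant vector $e$ put
\[
R(e)=\dbar\frac1{z_1}\wedge e\wedge\dbar\frac1{z_2}\wedge e_2\wedge\dbar\frac1{z_3}\wedge e_4 .
\]
With $e=(c_1e_1+c_2e_3)/(c_1+c_2)$, the form $u^f$ is the Cauchy-Fantappi\`e-Leray form of $(z_1,z_2,z_3)$ in the frame $e,e_2,e_4$, for a diagonal metric. Hence $R^f=R(e)$ by Theorem~\ref{wulcan}.

The product $R^{f_1}\wedge R^{f_2}$ does not depend on the $c_i$, so we compute it with $c_1=c_2=1$. It has only terms of bidegree $(0,3)$, by \cite[Proposition 1.3]{W}. By \eqref{replace}, its component in $\Lambda^2E_1\otimes E_2$ is the limit of
\[
\lambda^2|f_1|^{2\lambda-4}|f_2|^{2\lambda-2}\,d\bar z_1\wedge e_1\wedge d\bar z_2\wedge e_2\wedge d\bar z_3\wedge e_4 .
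\]
The coefficient is positive, and its mass tends to zero locally away from the origin. Its mass in the unit polydisc is
\[
\pi^3\lambda^2\int_{[0,1]^3}(a+b)^{\lambda-2}(a+c)^{\lambda-1}\,da\,db\,dc=\pi^3\lambda\int_0^1a^{\lambda-1}(1-a^\lambda)\,da+o(1),
\]
which tends to $\pi^3/2$. Since $\dbar(1/z)=\pi\delta_0\,d\bar z$, this component is $R(e_1)/2$. By symmetry,
\[
R^{f_1}\wedge R^{f_2}=R\Big(\frac{e_1+e_3}2\Big).
\]
Thus \eqref{fact} holds if and only if $c_1=c_2$. So the validity of \eqref{fact} for one fixed choice of metrics is not determined by the ideals alone, and (ii) in Theorem~\ref{main} cannot be weakened to a single choice of metrics.
\end{ex}

\end{document}
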